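\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\prop}{\mathsf{\Lambda}^{\ast}_{F}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\ball}[1]{\mathfrak{L}(#1)}
\newcommand{\cov}[2]{\mathrm{cov}_F\left(#1\middle\vert #2\right)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
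\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Compactness Theorem]{A Short Proof of the Compactness Theorem for the Dual Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Latr\'emoli\`ere's noncommutative analogue of Gromov's compactness theorem. The construction behind the triangle inequality for the dual propinquity still works when the two tunnels to be composed end at different spaces, provided that these spaces have nearby Lipschitz balls in a common C*-algebra. The compactness theorem follows from this fact by the pigeonhole principle. No limit space is constructed, and as a result the theorem holds for every permissible function, with no assumption of continuity or homogeneity.
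\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Latr\'emoli\`ere's dual Gromov-Hausdorff propinquity \cite{LatDual,LatTriangle} measures the distance between C*-algebras equipped with generalized Lipschitz seminorms. In \cite{LatCompact}, he extended it to seminorms which obey a relaxed Leibniz inequality, governed by a so-called permissible function $F$, and he proved a noncommutative version of the following classical result \cite{Gromov81}:

\begin{theorem}[Gromov's Compactness Theorem]
For a class of compact metric spaces, total boundedness in the Gromov-Hausdorff distance is equivalent to the existence of a common bound on the diameters and, for each $\varepsilon>0$, of a common bound on the $\varepsilon$-covering numbers.
\end{theorem}

In the noncommutative version, the $\varepsilon$-covering number of a space is the least dimension of a space within propinquity $\varepsilon$ of it. The main result of \cite{LatCompact}, its Theorem 4.2, asserts that Gromov's criterion then remains valid for classes of limits of finite dimensional spaces, as long as $F$ is \emph{strongly} permissible, which is a condition of continuity and homogeneity. We prove this result below as Theorem (\ref{main-thm}), for all permissible $F$.

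The original proof rests on the sequential compactness of classes of bounded dimension and diameter \cite[Theorem 3.6]{LatCompact}, and most of the work goes into the limit space. One extracts a Hausdorff limit of Lipschitz balls, carries the quasi-Leibniz inequality to this limit \cite[Lemmas 3.1, 3.3]{LatCompact}, rebuilds a C*-algebra and a Lip-norm from it, and bounds its dimension and diameter. Our proof dispenses with all of this, and has two parts. The first is an inequality, Theorem (\ref{gluing-thm}), obtained by gluing two tunnels. It contains the triangle inequality and takes no longer to prove. The second is a pigeonhole argument: we place finite dimensional approximations of our spaces in one matrix algebra, and record which points of a fixed finite set lie near their Lipschitz balls. Spaces with the same record are close to each other.

These ingredients have precedents. The seminorm and the extent estimate in Theorem (\ref{gluing-thm}) are adapted from Latr\'emoli\`ere's composition of tunnels with a common end \cite[Theorem 3.1]{LatTriangle}. The comparison of Lipschitz balls inside a common algebra is found in the work of Li \cite{Li} and of Kerr and Li \cite{KerrLi}, in the bridges of \cite{LatQuantum}, and in the last step of the proof of \cite[Theorem 3.6]{LatCompact}. Rieffel \cite[Section 13]{Rieffel00} and Kerr \cite[Section 6]{Kerr} establish total boundedness directly in the compactness theorems for their own distances, which involve no Leibniz condition, and Kerr does so inside matrix algebras. Our pigeonhole argument is the classical one behind Blaschke's theorem \cite[Theorem 7.3.8]{BBI}.

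The closest earlier work known to us is \cite[Section 3]{LatEquiv}. There, in a study of perturbations of quantum metrics, Latr\'emoli\`ere uses Blaschke's theorem to show that the $F$-quasi-Leibniz Lip-norms on a fixed C*-algebra which dominate a fixed Lip-norm form a totally bounded set for the quantum propinquity. One could assemble a proof of the compactness theorem from that result, the classification of finite dimensional C*-algebras, the passage from bridges to tunnels which compares the two propinquities, and the composition of tunnels. In effect, we show that the last of these, which is needed anyway for the triangle inequality, suffices once it is stated in the right generality. Apart from elementary C*-algebra theory, our proof of Theorem (\ref{main-thm}) quotes only Rieffel's characterization of Lip-norms.

We first recall the definitions, then glue tunnels, and finally prove the compactness theorem. We do not discuss the finite dimensional approximations of nuclear quasi-diagonal algebras in \cite[Section 5]{LatCompact}, on which that theorem does not depend.

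\section{Quasi-Leibniz quantum compact metric spaces and their Tunnels}

The definitions in this section are those of \cite[Section 2]{LatCompact}.

\begin{notation}
For a unital C*-algebra $\A$, we write $1$ for its unit, $\sa{\A}$ for its self-adjoint part and $\St(\A)$ for its state space. The Jordan and Lie products are $a\circ b=\frac{1}{2}(ab+ba)$ and $\{a,b\}=\frac{1}{2i}(ab-ba)$. We compose maps by juxtaposition, and a unital *-morphism $\pi$ acts on states by $\pi^\ast(\varphi)=\varphi\pi$. The Hausdorff distance associated with a metric or norm $\mathrm{m}$ is $\Haus_{\mathrm{m}}$. Seminorms take the value $\infty$ outside of their domains.
\end{notation}

\begin{definition}
A function $F:[0,\infty)^4\to[0,\infty)$ is \emph{permissible} if it is nondecreasing in each variable and satisfies $F(x,y,l_x,l_y)\geq xl_y+yl_x$ everywhere.
\end{definition}

We fix a permissible function $F$ for the rest of the paper.

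\begin{definition}\label{space-def}
Let $\A$ be a unital C*-algebra and let $\Lip_\A$ be a seminorm on a dense subspace $\dom(\Lip_\A)$ of $\sa{\A}$ which is stable under the Jordan and Lie products. We call $(\A,\Lip_\A)$ an \emph{$F$-quasi-Leibniz quantum compact metric space}, or an \emph{$F$-space} for short, if:
\begin{enumerate}
\item $\Lip_\A$ vanishes exactly on $\R1$,
\item the \emph{Lipschitz ball} $\ball{\A}=\{a\in\sa{\A}:\Lip_\A(a)\leq1\}$ is norm closed,
\item the weak* topology of $\St(\A)$ is induced by the metric:
\begin{equation*}
\mk_\A(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a\in\ball{\A}\},
\end{equation*}
\item for all $a,b\in\dom(\Lip_\A)$:
\begin{equation*}
\max\{\Lip_\A(a\circ b),\Lip_\A(\{a,b\})\}\leq F(\|a\|,\|b\|,\Lip_\A(a),\Lip_\A(b)).
\end{equation*}
\end{enumerate}
\end{definition}

\begin{convention}
We abbreviate $(\A,\Lip_\A)$ to $\A$. Two different $F$-spaces may have the same underlying C*-algebra. We write $\dim\A$ for the complex dimension of $\A$, and $\diam\A$ for the diameter of the compact metric space $(\St(\A),\mk_\A)$.
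\end{convention}

Condition (3) is verified by means of the following standard criterion.

\begin{theorem}[{\cite[Theorem 1.8]{Rieffel98}, \cite[Proposition 1.3]{OzawaRieffel}}]\label{Rieffel-thm}
Let $\A$ be a unital C*-algebra, let $\mu\in\St(\A)$, and let $\Lip_\A$ be a densely defined seminorm on $\sa{\A}$ which vanishes exactly on $\R1$. Then $\mk_\A$ metrizes the weak* topology of $\St(\A)$ if and only if $\{a\in\ball{\A}:\mu(a)=0\}$ is totally bounded in norm.
\end{theorem}

\begin{definition}\label{tunnel-def}
A surjective *-morphism $\pi:\D\to\A$ between $F$-spaces is a \emph{quotient map} if, for all $a\in\sa{\A}$:
\begin{equation*}
\Lip_\A(a)=\inf\{\Lip_\D(d):d\in\sa{\D},\ \pi(d)=a\}.
\end{equation*}
A \emph{tunnel} $\tau=(\D,\pi,\rho)$ from an $F$-space $\A$ to an $F$-space $\B$ consists of an $F$-space $\D$ and quotient maps $\pi:\D\to\A$ and $\rho:\D\to\B$. Its \emph{extent} is:
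\begin{equation*}
\chi(\tau)=\max\left\{\Haus_{\mk_\D}\big(\St(\D),\pi^\ast\St(\A)\big),\ \Haus_{\mk_\D}\big(\St(\D),\rho^\ast\St(\B)\big)\right\}.
\end{equation*}
The \emph{dual propinquity} $\prop(\A,\B)$ is the infimum of the extents of all tunnels from $\A$ to $\B$.
\end{definition}

Clearly $\prop$ is symmetric and $\prop(\A,\A)=0$. By homogeneity of seminorms, a surjective *-morphism $\pi:\D\to\A$ is a quotient map if and only if:
\begin{equation}\label{quotient-eq}
\{a\in\sa{\A}:\Lip_\A(a)<1\}\subseteq\pi(\ball{\D})\subseteq\ball{\A}.
\end{equation}
In particular, $\pi(\ball{\D})$ is then a norm dense subset of $\ball{\A}$. This gives the analogue of \cite[Lemma 13.6]{Rieffel00}:

\begin{lemma}\label{diam-lemma}
If $\A$ and $\B$ are $F$-spaces, then $\diam\A\leq\diam\B+2\prop(\A,\B)$.
\end{lemma}

\begin{proof}
Let $\tau=(\D,\pi,\rho)$ be a tunnel from $\A$ to $\B$. By the density just noted, $\pi^\ast$ and $\rho^\ast$ are isometries. Hence $\diam\A\leq\diam\D\leq\diam\B+2\chi(\tau)$.
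\end{proof}

\section{Gluing Tunnels along nearby Lipschitz Balls}

Two tunnels need not share an end in order to be composed. It is enough that their ends lie in a common C*-algebra, and the cost is the distance between the Lipschitz balls of these ends.

\begin{theorem}\label{gluing-thm}
Let $\A_1,\A_2,\B_1,\B_2$ be $F$-spaces. Assume that $\B_1$ and $\B_2$ are C*-subalgebras of a unital C*-algebra $\M$, and that both contain the unit of $\M$. Then:
\begin{equation*}
\prop(\A_1,\A_2)\leq\prop(\A_1,\B_1)+\Haus_{\|\cdot\|_\M}\big(\ball{\B_1},\ball{\B_2}\big)+\prop(\A_2,\B_2).
\end{equation*}
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. Fix a real number $\delta>\Haus_{\|\cdot\|_\M}(\ball{\B_1},\ball{\B_2})$ and, for $j\in\{1,2\}$, a tunnel $\tau_j=(\D_j,\pi_j,\rho_j)$ from $\A_j$ to $\B_j$. Let $\D=\D_1\oplus\D_2$, with coordinate projections $p_j:d\mapsto d_j$. We define seminorms $N$ on $\D$ and $\Lip_\D$ on $\sa{\D}$ by:
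\begin{equation*}
N(d)=\frac{1}{\delta}\|\rho_1(d_1)-\rho_2(d_2)\|_\M,\qquad
\Lip_\D(d)=\max\{\Lip_{\D_1}(d_1),\Lip_{\D_2}(d_2),N(d)\}.
\end{equation*}
It suffices to prove that $\tau=(\D,\pi_1p_1,\pi_2p_2)$ is a tunnel whose extent is at most $r=\chi(\tau_1)+\delta+\chi(\tau_2)$.

\begin{step}
The pair $(\D,\Lip_\D)$ is an $F$-space.
\end{step}

The domain of $\Lip_\D$ is $\dom(\Lip_{\D_1})\oplus\dom(\Lip_{\D_2})$, which is dense and stable under both products. We have $\Lip_\D(d)=0$ exactly when $d_1$ and $d_2$ are the same scalar, and $\ball{\D}$ is closed because $N$ is continuous.

Let $d,e\in\dom(\Lip_\D)$. The identity $xy-x'y'=x(y-y')+(x-x')y'$ in $\M$ bounds $N(de)$ and $N(ed)$, and therefore $N(d\circ e)$ and $N(\{d,e\})$, by:
\begin{equation*}
\|d\|N(e)+\|e\|N(d)\leq F(\|d\|,\|e\|,\Lip_\D(d),\Lip_\D(e)).
\end{equation*}
As $F$ is nondecreasing, this last quantity also bounds $\Lip_{\D_j}(d_j\circ e_j)$ and $\Lip_{\D_j}(\{d_j,e_j\})$. This proves Condition (4) of Definition (\ref{space-def}).

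For Condition (3), fix $\mu\in\St(\M)$. The sets $T_j=\{x\in\ball{\D_j}:\mu\rho_j(x)=0\}$ are totally bounded by Theorem (\ref{Rieffel-thm}). If $d\in\ball{\D}$ and $\mu\rho_1(d_1)=0$, then $|\mu\rho_2(d_2)|\leq\delta$, so $d$ belongs to the totally bounded set $T_1\times(T_2+[-\delta,\delta]1)$. We conclude by Theorem (\ref{Rieffel-thm}), applied with the state $\mu\rho_1p_1$.

\begin{step}
The maps $\pi_1p_1$ and $\pi_2p_2$ are quotient maps.
\end{step}

Let $d_1\in\ball{\D_1}$. Since $\rho_1(d_1)\in\ball{\B_1}$, its distance to $\ball{\B_2}$ is less than $\delta$, and so is its distance to the dense subset $\rho_2(\ball{\D_2})$. Hence some $d_2\in\ball{\D_2}$ satisfies $(d_1,d_2)\in\ball{\D}$. Thus $p_1(\ball{\D})=\ball{\D_1}$, and $\pi_1p_1$ inherits Property (\ref{quotient-eq}) from $\pi_1$. The case of $\pi_2p_2$ is symmetric.

\begin{step}
The extent of $\tau$ is at most $r$.
\end{step}

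Let $C$ be the set of states of $\D$ at distance at most $r$ from $(\pi_1p_1)^\ast\St(\A_1)$. By symmetry, we only need to show that $C=\St(\D)$. The set $C$ is convex, because $(\pi_1p_1)^\ast\St(\A_1)$ is convex and $\mk_\D$ is jointly convex. Every state of $\D$ is a convex combination of states $\varphi_1p_1$ and $\varphi_2p_2$ with $\varphi_j\in\St(\D_j)$, so it is enough to treat these.

Each $p_j^\ast$ is $1$-Lipschitz, since $\Lip_{\D_j}p_j\leq\Lip_\D$. So any state of the form $\varphi_1p_1$ is within $\chi(\tau_1)$ of $(\pi_1p_1)^\ast\St(\A_1)$. Likewise, $\varphi_2p_2$ is within $\chi(\tau_2)$ of $\omega\rho_2p_2$ for some $\omega$ in the compact set $\St(\B_2)$. Extend $\omega$ to a state of $\M$. Since $N\leq\Lip_\D$, we have:
\begin{equation*}
\mk_\D(\omega\rho_2p_2,\omega\rho_1p_1)\leq\delta.
\end{equation*}
The state $\omega\rho_1p_1$ is of the form already treated. Hence $\varphi_2p_2$ is within $\chi(\tau_2)+\delta+\chi(\tau_1)=r$ of $(\pi_1p_1)^\ast\St(\A_1)$, as required.
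\end{proof}

When $\B_1$ and $\B_2$ are the same $F$-space and $\M$ is its C*-algebra, Theorem (\ref{gluing-thm}) is the triangle inequality for $\prop$.

\section{The Compactness Theorem}

\begin{definition}[{\cite[Definition 4.1]{LatCompact}}]
Let $\A$ be an $F$-space and $\varepsilon>0$. The \emph{covering number} $\cov{\A}{\varepsilon}$ is the least dimension of a finite dimensional $F$-space $\B$ with $\prop(\A,\B)\leq\varepsilon$, or $\infty$ if there is no such space.
\end{definition}

The next result is \cite[Theorem 4.2]{LatCompact}, where it is assumed in addition that $F$ is continuous and that $\lambda\mu F(x,y,l_x,l_y)\leq F(\lambda x,\mu y,\lambda l_x,\mu l_y)$ for all nonnegative values of the variables.

\begin{theorem}\label{main-thm}
Let $F$ be any permissible function, and let $\mathcal{A}$ be a class of $F$-spaces, each of which is a limit of finite dimensional $F$-spaces for $\prop$. The following are equivalent:
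\begin{enumerate}
\item $\mathcal{A}$ is totally bounded for $\prop$,
\item there are $K>0$ and $f:(0,\infty)\to\N$ such that $\diam\A\leq K$ and $\cov{\A}{\varepsilon}\leq f(\varepsilon)$ for all $\A\in\mathcal{A}$ and all $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may suppose that $\mathcal{A}$ is not empty.

Assume (1). Given $\varepsilon>0$, let $\{\A_1,\ldots,\A_m\}$ be an $\frac{\varepsilon}{2}$-dense subset of $\mathcal{A}$. The number $f(\varepsilon)=\max_j\cov{\A_j}{\frac{\varepsilon}{2}}$ is finite by hypothesis, and it bounds $\cov{\A}{\varepsilon}$ for all $\A\in\mathcal{A}$ by the triangle inequality. By Lemma (\ref{diam-lemma}), we may take $K=\varepsilon+\max_j\diam\A_j$ for any one value of $\varepsilon$.

Assume (2), and fix $\varepsilon>0$. Let $n=f(\varepsilon)$, let $\M$ be the algebra of $n!\times n!$ matrices, and let $E$ be a finite $\varepsilon$-dense subset of the compact set:
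\begin{equation*}
\{x\in\sa{\M}:\|x\|\leq K+2\varepsilon\}.
\end{equation*}
Every unital C*-algebra of dimension $k\leq n$ embeds unitally in $\M$: take the direct sum of $n!/k$ copies of the GNS representation of a faithful state. So for each $\A\in\mathcal{A}$ there is an $F$-space $\B\subseteq\M$, containing the unit of $\M$, with $\prop(\A,\B)\leq\varepsilon$. For any such $\B$, we have $\diam\B\leq K+2\varepsilon$ by Lemma (\ref{diam-lemma}), and we call:
\begin{equation*}
\{x\in E:\dist(x,\ball{\B})\leq\varepsilon\}
\end{equation*}
a \emph{label} of $\A$, where $\dist$ refers to the norm of $\M$.

Suppose that $\A_1,\A_2\in\mathcal{A}$ have a common label, given by $\B_1$ and $\B_2$ respectively. Let $b\in\ball{\B_1}$, and let $t$ be the value of some state of $\B_1$ at $b$. Then:
\begin{equation*}
\|b-t1\|=\sup_{\varphi\in\St(\B_1)}|\varphi(b)-t|\leq\diam\B_1\leq K+2\varepsilon,
\end{equation*}
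so $b-t1$ is within $\varepsilon$ of some $x\in E$. Lipschitz balls are invariant under the addition of real scalars. Therefore $x$ belongs to the common label, and:
\begin{equation*}
\dist(b,\ball{\B_2})=\dist(b-t1,\ball{\B_2})\leq\varepsilon+\dist(x,\ball{\B_2})\leq2\varepsilon.
\end{equation*}
By symmetry, $\Haus_{\|\cdot\|_\M}(\ball{\B_1},\ball{\B_2})\leq2\varepsilon$, and Theorem (\ref{gluing-thm}) gives:
\begin{equation*}
\prop(\A_1,\A_2)\leq\varepsilon+2\varepsilon+\varepsilon=4\varepsilon.
\end{equation*}
The set $E$ has finitely many subsets. Choosing one member of $\mathcal{A}$ for each label which occurs, we obtain a finite $4\varepsilon$-dense subset of $\mathcal{A}$. This proves (1).
\end{proof}

\begin{remark}
The argument is quantitative. For a better count, use the C*-algebra $\B$ itself as $\M$, and make its isomorphism class part of the label. A C*-algebra of dimension at most $n$ is determined by a list of block sizes with sum at most $n$, so there are at most $2^n$ such classes. For each of them, the usual volume estimate provides a set $E$ with at most $(5+2K/\varepsilon)^n$ points. Under Assertion (2), the class $\mathcal{A}$ thus has a $4\varepsilon$-dense subset with at most $2^{\,n+(5+2K/\varepsilon)^n}$ elements, where $n=f(\varepsilon)$.
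\end{remark}

We close with a complement, which plays no role above. As in \cite[Corollary 4.3]{LatCompact}, total boundedness yields compactness whenever $\prop$ is complete, and this is the case if $F$ is continuous \cite[Theorem 2.28]{LatCompact}. Given completeness, the finite dimensional result \cite[Theorem 3.6]{LatCompact}, which was the basis of the original proof, becomes a consequence of the general one.

\begin{corollary}
Assume that $\prop$ is complete. A class $\mathcal{A}$ as in Theorem (\ref{main-thm}) is compact if and only if it is closed and satisfies Assertion (2) of that theorem. In particular, for all $n\geq1$ and $K>0$, the class $\mathcal{C}$ of $F$-spaces with dimension at most $n$ and diameter at most $K$ is compact.
\end{corollary}

\begin{proof}
As usual, spaces at distance zero are identified. The first statement then follows from Theorem (\ref{main-thm}). For the second, we must check that $\mathcal{C}$ is closed. The diameter is continuous by Lemma (\ref{diam-lemma}), so it is enough to show that an $F$-space $\A$ with $\dim\A>n$ is at positive distance from $\mathcal{C}$.

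Since $\dom(\Lip_\A)$ is dense, there are linearly independent $a_0,\ldots,a_n\in\sa{\A}$ with $\Lip_\A(a_i)<1$. Let $c>0$ be the minimum of $\|\sum t_ia_i\|$ over all real $t_i$ with $\sum|t_i|=1$. Given a tunnel $\tau=(\D,\pi,\rho)$ from $\A$ to some $\B\in\mathcal{C}$, lift each $a_i$ to $d_i\in\ball{\D}$. As $\dim\B\leq n$, some real combination $d=\sum t_id_i$ with $\sum|t_i|=1$ satisfies $\rho(d)=0$. Since $d\in\ball{\D}$, we get $|\varphi(d)|\leq\chi(\tau)$ for all $\varphi\in\St(\D)$. Hence $c\leq\|\pi(d)\|\leq\|d\|\leq\chi(\tau)$, and so $\prop(\A,\B)\geq c$.
\end{proof}

\end{document}
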